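# Reversible rules: a short proof of the pebble-game characterisation of Datalog in guarded second-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky, Knäuer and Rudolph characterised, by an existential pebble game, the sentences of guarded second-order logic that are equivalent to Datalog programs. Their proof passes through constraint satisfaction problems with ω-categorical templates. We give a short proof that uses no templates and quotes no other theorem. We construct a program whose rules can be applied in both directions. Applying them forwards proves soundness, and applying them backwards builds a structure on which Duplicator wins. The program is canonical for its width and is computable from the sentence. A separate short argument recovers the theorem on ω-categorical templates.

## 1. Introduction

### Definitions

Fix a finite relational signature $\tau$. A *structure* is a non-empty domain together with a set of facts $R(\bar a)$. The notations $A\cup B$ and $A\subseteq B$ refer to both domains and facts, and $A[S]$ is the substructure induced on $S$. We write $A\to B$ if there is a homomorphism from $A$ to $B$. The class of finite $A$ with $A\to B$ is $\mathrm{CSP}(B)$. A *partial homomorphism* is a homomorphism $A[S]\to B$, where $S$ may be empty.

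**Logic.** A tuple is *guarded* if its entries are all equal or all occur in one fact. *Guarded second-order logic* (GSO) is second-order logic with relation variables ranging over *guarded relations*, that is, sets of guarded tuples. It contains monadic second-order logic (MSO).

GSO also has an equally expressive syntactic presentation, in which the first-order quantifiers are guarded by $\tau$-atoms [10]. Such a sentence evaluates relation variables only at guarded tuples, so our definition covers it directly.

**Datalog.** A *program* is a finite set of rules $R(\bar x)\leftarrow\psi_1,\dots,\psi_m$. Here $R$ is an auxiliary symbol, each $\psi_i$ is a $\tau$-atom, an auxiliary atom or an equality, and every head variable occurs in the body. The program has *width* $(\ell,k)$ if its auxiliary symbols have arity at most $\ell$ and each rule has at most $k$ variables. It *defines* the class of finite structures on which it derives the nullary fact $\mathsf{goal}$. It is *sound* for a class $\mathcal C$ if the class it defines is contained in $\mathcal C$.

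**The game.** An *$(\ell,k)$-strategy* on $(A,B)$ is a non-empty set $\mathcal H$ of partial homomorphisms from $A$ to $B$ that is closed under restriction and has the following property:

> If $h\in\mathcal H$, $|\mathrm{dom}\,h|\le\ell$, and $\mathrm{dom}\,h\subseteq S\subseteq A$ with $|S|\le k$, then $h$ extends to a member of $\mathcal H$ with domain $S$.

*Duplicator wins the $(\ell,k)$-game for $\mathcal C$ on $A$* if there are a countable $B$ with $\mathrm{CSP}(B)\cap\mathcal C=\emptyset$ and an $(\ell,k)$-strategy on $(A,B)$. Otherwise *Spoiler wins*.

### The known result and its proof

**Theorem 1 (Bodirsky, Knäuer, Rudolph [4]).** *Let $\mathcal C$ be the class of finite models of a GSO sentence. Then $\mathcal C$ is definable in Datalog if and only if*

1. *$\mathcal C$ is closed under homomorphisms, and*
2. *there are $\ell,k$ such that, for all finite $A$, Spoiler wins the $(\ell,k)$-game for $\mathcal C$ on $A$ exactly when $A\in\mathcal C$.*

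They also prove that a homomorphism-closed GSO class has a *canonical* program of every width. This is a sound program that derives $\mathsf{goal}$ whenever some sound program of that width does.

The proof in [4] is the only one I know of. It has five stages:

1. A composition theorem for GSO, derived from quoted results on types and back-and-forth equivalence.
2. An induction that decomposes the complement of $\mathcal C$ into finitely many GSO-definable CSPs.
3. The theorem of Bodirsky, Hils and Martin [3], which supplies an ω-categorical template for each of these CSPs.
4. The results of Bodirsky and Dalmau [2] on canonical programs, games and compactness for ω-categorical templates, which extend those of Feder and Vardi [7].
5. A recombination of the resulting programs and games.

### What is new

We keep only a version of stage 1, proved from scratch in Section 2. Stages 2–5, including the theorems they import, are replaced by one observation about finite structures (Lemma 5), used once in each direction. This proves the following statement.

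**Theorem 2.** *Let $\Phi$ be a GSO sentence whose class $\mathcal C$ of finite models is closed under homomorphisms, and let $\ell,k\ge0$. There is a program $\Pi$ of width $(\ell,k)$, sound for $\mathcal C$, such that the following are equivalent for every finite $A$:*

- **(a)** *$\Pi$ derives $\mathsf{goal}$ on $A$.*
- **(b)** *Some program of width $(\ell,k)$ that is sound for $\mathcal C$ derives $\mathsf{goal}$ on $A$.*
- **(c)** *Spoiler wins the $(\ell,k)$-game for $\mathcal C$ on $A$.*

The equivalence of (a) and (b) says that $\Pi$ is canonical.

*Proof of Theorem 1 from Theorem 2.* Suppose a program of width $(\ell,k)$ defines $\mathcal C$. Homomorphisms carry derivations to derivations, so condition 1 holds. Moreover, (b) holds exactly when $A\in\mathcal C$, which gives condition 2. Conversely, under conditions 1 and 2, the equivalence of (a) and (c) says that $\Pi$ defines $\mathcal C$. ∎

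The proof of Theorem 2 occupies Sections 2 and 3. Section 4 shows that $\Pi$ is computable from $\Phi,\ell,k$, which is not stated in [4]. Section 5 gives a short proof of the template theorem of [4], which we do not need but which has other uses [11].

**Credit.** Section 2 is the classical Feferman–Vaught argument [8]; compare Courcelle [6]. Myhill–Nerode equivalences on rooted structures appear in [3, 4, 13], and the word "piece" is borrowed from Hubička and Nešetřil [13]. Types or automaton states serve as Datalog predicates in [1, 5, 9], in settings based on trees or tree decompositions. The implication (b)⇒(c) is the standard argument of Kolaitis and Vardi [14]. Our backward construction is an instance of the chase from database theory. The contribution here is that reversibility of the rules gives both soundness and Duplicator's structure, with no templates, tree decompositions or automata.

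From now on, $\Phi$ and $\mathcal C$ are as in Theorem 2.

## 2. There are finitely many kinds of pieces

A *piece* of arity $n$ is a finite structure $P$, possibly empty, with a tuple of $n$ distinct elements called its *roots*. Let $\bar y$ be an $n$-tuple, possibly with repetitions. Then $P(\bar y)$ is obtained from $P$ by replacing the $i$-th root by $y_i$ and all other elements by distinct fresh ones. Thus $Y\cup P(\bar y)$ is $Y$ with a new copy of $P$ attached at $\bar y$.

For $\tau$-pieces of the same arity, write $P\sim Q$ if
$$Y\cup P(\bar y)\in\mathcal C\iff Y\cup Q(\bar y)\in\mathcal C$$
for all finite $\tau$-structures $Y$ and all tuples $\bar y$ in $Y$.

**Lemma 3.** *For each $n$ there are finitely many pairs of GSO formulas $\alpha_i(\bar z),\beta_i(\bar z)$, where $\bar z=(z_1,\dots,z_n)$, with the following property. If the common elements of two possibly empty structures $A,B$ are exactly the entries of the $n$-tuple $\bar c$, then*
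$$A\cup B\models\Phi\iff\text{for some }i,\quad A\models\alpha_i(\bar c)\ \text{ and }\ B\models\beta_i(\bar c).$$
*If $\Phi$ is in MSO, so are the $\alpha_i$ and $\beta_i$.*

*Proof.* We construct such pairs for all formulas built with $\neg,\vee,\exists$, by induction on length. The variables $\bar z$ denote $\bar c$ and are never quantified. Every other free element variable is declared either *left*, with its value in $A\setminus B$, or *right*, with its value in $B\setminus A$. The pairs depend only on the formula and this declaration.

A tuple is guarded in $A\cup B$ exactly when it is guarded in $A$ or in $B$. So a relation variable $Z$ ranges over the unions $Z^A\cup Z^B$ of an arbitrary guarded relation of $A$ and an arbitrary guarded relation of $B$. The $\alpha_i$ may use $\bar z$, the left variables and the parts $Z^A$. The $\beta_i$ may use $\bar z$, the right variables and the parts $Z^B$.

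An atom holds in $A\cup B$ exactly when it holds on a side that contains all its arguments. The declaration determines which sides these are, so atoms have the required form. For $\neg$ and $\vee$, pass to disjunctive normal form.

If $\psi$ has the pairs $(\alpha_i,\beta_i)$, then $\exists Z\,\psi$ has the pairs $(\exists Z\,\alpha_i,\ \exists Z\,\beta_i)$, because $Z^A$ and $Z^B$ are chosen independently.

For $\exists v\,\psi$, take the disjunction over the possible locations of the witness. If it is $c_j$, use the pairs for $\psi[z_j/v]$. If it lies in $A\setminus B$, take the pairs $(\alpha_i,\beta_i)$ for $\psi$ with $v$ declared left, and use
$$\Big(\exists v\,\big(\alpha_i\wedge\textstyle\bigwedge_j v\ne z_j\big),\ \beta_i\Big).$$
The case $B\setminus A$ is symmetric. ∎

**Corollary 4.** *In each arity $n$, the relation $\sim$ has finitely many classes.*

*Proof.* The *profile* of $P$ records, for each $i$ and each $\bar y\in\{1,\dots,n\}^n$, whether $P(\bar y)\models\beta_i(\bar y)$. There are finitely many profiles. Every $n$-tuple is, up to renaming, one of these $\bar y$. So Lemma 3, with $A=Y$ and $B=P(\bar y)$, shows that pieces with the same profile are equivalent. ∎

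## 3. Proof of Theorem 2

### The program

Let $\rho$ be a finite set of representatives of the $\sim$-classes of arity at most $\ell$. For each $P\in\rho$, take a new symbol $R_P$ of the same arity. Let $\sigma$ consist of $\tau$ and these symbols.

For a finite $\sigma$-structure or $\sigma$-piece $Y$, obtain $Y^*$ by replacing each fact $R_P(\bar y)$ by a copy $P(\bar y)$. Call a finite $\sigma$-structure $Y$ *good* if $Y^*\notin\mathcal C$. A homomorphism $Y\to Z$ extends, copy by copy, to a homomorphism $Y^*\to Z^*$. Hence:

$$\text{if } Y\to Z \text{ and } Z \text{ is good, then } Y \text{ is good.}\tag{1}$$

A *body* is a $\sigma$-piece of arity at most $\ell$ whose elements are among $k$ fixed variables. Inside a rule, it stands for the list of its facts, together with $v=v$ for each of its elements. Let $\mathbf 1$ be the one-element structure with no facts. The program $\Pi$ has two kinds of rules.

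- **Main rules.** For each body $X$ with roots $\bar x$, choose $P\in\rho$ with $P\sim X^*$ and include the rule
$$R_P(\bar x)\leftarrow X.$$
- **Goal rules.** For each set $N$ of nullary $\sigma$-facts such that $\mathbf 1\cup N$ is not good, include $\mathsf{goal}\leftarrow N$.

This is a finite program of width $(\ell,k)$. Write $A^+$ for the closure of $A$ under the main rules.

**Lemma 5 (reversibility).** *Let $R_P(\bar x)\leftarrow X$ be a main rule, $Y$ a finite $\sigma$-structure, and $\bar y$ a tuple in $Y$ of the same length as $\bar x$. Then*
$$Y\cup\{R_P(\bar y)\}\text{ is good}\iff Y\cup X(\bar y)\text{ is good}.$$

*Proof.* Applying $*$ to the two structures gives $Y^*\cup P(\bar y)$ and $Y^*\cup X^*(\bar y)$, up to repeated copies of the same piece at the same tuple. Repeated copies fold homomorphically onto one copy, so they do not affect membership in $\mathcal C$. Now use $P\sim X^*$. ∎

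### Forwards: $\Pi$ is sound

Let $A\notin\mathcal C$, so that $A$ is good. Suppose a main rule $R_P(\bar x)\leftarrow X$ is applied to a good structure $Y$ through a homomorphism $h\colon X\to Y$. Then $Y\cup X(h\bar x)\to Y$, so $Y\cup X(h\bar x)$ is good by (1). By Lemma 5, the result $Y\cup\{R_P(h\bar x)\}$ of the application is good.

It follows that $A^+$ is good. For any set $N$ of nullary facts of $A^+$ we have $\mathbf 1\cup N\to A^+$, so $\mathbf 1\cup N$ is good. Hence no goal rule applies. This proves soundness, and with it **(a)⇒(b)**.

### Backwards: (c)⇒(a)

Suppose $\Pi$ does not derive $\mathsf{goal}$ on $A$. We show that Duplicator wins.

Let $N$ be the set of all nullary facts of $A^+$. Then $B_0=\mathbf 1\cup N$ is good, since otherwise a goal rule would apply. Obtain $B_{i+1}$ from $B_i$ by attaching a copy $X(\bar b)$ for every main rule $R_P(\bar x)\leftarrow X$ and every fact $R_P(\bar b)$ of $B_i$. Each of these finitely many attachments preserves goodness by Lemma 5, because the fact $R_P(\bar b)$ is already present. So every $B_i$ is good.

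Duplicator chooses the $\tau$-reduct of the countable structure $B=\bigcup_i B_i$. This choice is legal: a member of $\mathcal C$ that mapped to it would map into some $B_i$, and hence into $B_i^*\notin\mathcal C$.

Her strategy is the set $\mathcal H$ of all partial $\sigma$-homomorphisms from $A^+$ to $B$. It is closed under restriction, and it contains the empty map because $N\subseteq B$.

To check the extension property, let $h\in\mathcal H$ have at most $\ell$ elements in its domain, listed without repetition as $\bar a$. Let $S\subseteq A$ contain them, with $|S|\le k$. Up to renaming, $X=A^+[S]$ with roots $\bar a$ is a body, so it has a main rule $R_P(\bar a)\leftarrow X$. Since $A^+$ is closed under this rule, it contains the fact $R_P(\bar a)$. Therefore $B$ contains $R_P(h\bar a)$, and by construction it contains a copy $X(h\bar a)$. The natural map from $X$ onto this copy belongs to $\mathcal H$, has domain $S$, and extends $h$.

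### The standard implication: (b)⇒(c)

Let $\Gamma$ be a sound program of width $(\ell,k)$ that derives $\mathsf{goal}$ on $A$. Let $\mathcal H$ be an $(\ell,k)$-strategy on $(A,B)$. We show that $B$ is not a legal choice for Duplicator.

We claim that if $\Gamma$ derives $R(\bar a)$ on $A$ and $h\in\mathcal H$ is defined on $\bar a$, then $\Gamma$ derives $R(h\bar a)$ on $B$. Use induction on the derivation. Its last rule application involves a set $S$ of at most $k$ elements. Restrict $h$ to the at most $\ell$ entries of $\bar a$, and extend the result to some $h'\in\mathcal H$ with domain $S$. The map $h'$ preserves the $\tau$-atoms and equalities of the body, and by induction it sends the auxiliary atoms to facts derived on $B$. So the same rule derives $R(h\bar a)$.

Taking $h$ empty, we see that $\Gamma$ derives $\mathsf{goal}$ on $B$, and hence on a finite substructure $F$ of $B$. By soundness, $F\in\mathrm{CSP}(B)\cap\mathcal C$.

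This completes the proofs of Theorems 2 and 1. ∎

## 4. Two remarks on the program

**The program is computable from $\Phi,\ell,k$.** The proof of Lemma 3 is an algorithm, so profiles are computable. Section 3 needs only a finite set $\rho$ of pieces of arity at most $\ell$ such that, for every body $X$, the piece $X^*$ is equivalent to a member of $\rho$.

Start with $\rho=\emptyset$. While there is a body $X$ over the current signature such that the profile of $X^*$ does not occur in $\rho$, add $X^*$ to $\rho$. This terminates because there are finitely many profiles of arity at most $\ell$. Then choose the heads of the main rules by comparing profiles, and find the goal rules by evaluating $\Phi$ on the finite structures $(\mathbf 1\cup N)^*$.

**Equality atoms are dispensable.** They are allowed in [4], but one can delete the atoms $v=v$ and discard the rules in which a head variable then no longer occurs in the body. Soundness is unaffected, since domains are non-empty. When checking the extension property, let $\bar a$ list only those elements of $\mathrm{dom}\,h$ that occur in a fact of $A^+[S]$. The other elements of $\mathrm{dom}\,h$ are isolated in $A^+[S]$ and can keep their values under $h$.

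## 5. The template theorem

The structure theorem of [4] also follows quickly from Section 2. As in [3], the underlying idea is existential-positive closure. Here one greedy construction gives both the templates and the finite decomposition.

The only outside fact used is the Ryll-Nardzewski criterion [12]: a countably infinite structure is ω-categorical if and only if its automorphism group has finitely many orbits on $n$-tuples for every $n$.

**Theorem 6 ([4]).** *The complement of $\mathcal C$ is a finite union of classes $\mathrm{CSP}(M)$ with $M$ ω-categorical. Each of these classes is definable in GSO, and in MSO if $\Phi$ is in MSO. If the complement is itself a CSP, one $M$ suffices.*

*Proof.* Fix a finite $A\notin\mathcal C$. We build finite *stages* $A=M_0\subseteq M_1\subseteq\cdots$, taking elements from a fixed countably infinite set. List all pairs $(P,\bar a)$, where $P$ is a piece up to isomorphism and $\bar a$ is a tuple of matching length from that set, so that each pair occurs infinitely often. For the $i$-th pair, put $M_{i+1}=M_i\cup P(\bar a)$ if $\bar a$ lies in $M_i$ and this structure is not in $\mathcal C$. Otherwise put $M_{i+1}=M_i$.

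Let $M=\bigcup_iM_i$. It is infinite, because isolated elements can always be added. Also $A\in\mathrm{CSP}(M)$, and $\mathrm{CSP}(M)\cap\mathcal C=\emptyset$.

*Types.* Let the *type* $t(\bar a)$ be the class of pieces that have a homomorphism to $M$ sending the roots to $\bar a$. The following are equivalent:

- (i) $P\in t(\bar a)$.
- (ii) $F\cup P(\bar a)\notin\mathcal C$ for every stage $F$ containing $\bar a$.
- (iii) $M$ contains a copy $P(\bar a)$.

Indeed, (i) gives $F\cup P(\bar a)\to M$ and hence (ii). The construction gives (ii)⇒(iii), and (iii)⇒(i) is immediate.

By (ii), each type is a union of $\sim$-classes, so there are finitely many types in each arity. A class that violates (ii) at one stage violates it at all later stages. As there are finitely many classes, some stage $F$ containing $\bar a$ *decides* $\bar a$, meaning that
$$t(\bar a)=\{P: F\cup P(\bar a)\notin\mathcal C\}.$$
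For such an $F$ and every homomorphism $g\colon F\to M$ we have
$$t(g\bar a)\subseteq t(\bar a),\tag{2}$$
because $P\in t(g\bar a)$ gives $F\cup P(\bar a)\to M$.

*Back and forth.* Let $\bar a$ and $\bar b$ be tuples without repetitions that have the same type. The pieces $M[\bar a]$ and $M[\bar b]$ show that $\bar a\mapsto\bar b$ is a partial isomorphism.

Given an element $a$ outside $\bar a$, let $F$ decide $\bar aa$. The piece $F$ with roots $\bar a$ lies in $t(\bar a)=t(\bar b)$. By (iii), there is an injective homomorphism $g\colon F\to M$ with $g\bar a=\bar b$. Put $b=g(a)$. Then $b$ lies outside $\bar b$, and $t(\bar bb)\subseteq t(\bar aa)$ by (2).

Now let $F'$ decide $\bar bb$. The piece $F'$ with roots $\bar bb$ lies in $t(\bar bb)$, hence in $t(\bar aa)$. So (2), applied to $F'$, gives the reverse inclusion, and $t(\bar aa)=t(\bar bb)$.

Alternating this step between the two sides extends $\bar a\mapsto\bar b$ to an automorphism. Thus, in each arity, there are finitely many orbits of tuples without repetitions, and hence of all tuples. So $M$ is ω-categorical.

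*The finite union.* The class $\mathrm{CSP}(M)$ is determined by the type of the empty tuple, which is a union of $\sim$-classes of arity $0$. So only finitely many classes $\mathrm{CSP}(M)$ arise as $A$ varies, and their union is the complement of $\mathcal C$.

If $F$ decides the empty tuple, then $\mathrm{CSP}(M)$ consists of the finite structures whose disjoint union with $F$ falsifies $\Phi$. By Lemma 3 with $n=0$, it is defined by $\bigwedge\{\neg\beta_i: F\models\alpha_i\}$.

Finally, suppose the complement of $\mathcal C$ is a CSP, and hence closed under disjoint unions. If each of our finitely many classes omitted a member of the complement, the disjoint union of these members would lie in the complement but in none of the classes. So one class is the whole complement. ∎

## References

1. M. Benedikt, S. Kikot, P. Ostropolski-Nalewaja, M. Romero. On monotonic determinacy and rewritability for recursive queries and views. arXiv:2003.05898.
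2. M. Bodirsky, V. Dalmau. Datalog and constraint satisfaction with infinite templates. *J. Comput. Syst. Sci.* 79 (2013). arXiv:0809.2386.
3. M. Bodirsky, M. Hils, B. Martin. On the scope of the universal-algebraic approach to constraint satisfaction. *Log. Methods Comput. Sci.* 8(3:13) (2012).
4. M. Bodirsky, S. Knäuer, S. Rudolph. Datalog-expressibility for monadic and guarded second-order logic. *ACM Trans. Comput. Log.* 27(2) (2026). Conference version: ICALP 2021. arXiv:2010.05677.
5. B. ten Cate, V. Dalmau, J. Opršal. Right-adjoints for Datalog programs, and homomorphism dualities over restricted classes. arXiv:2302.06366.
6. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inf. Comput.* 85 (1990).
7. T. Feder, M. Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. *SIAM J. Comput.* 28 (1998).
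8. S. Feferman, R. L. Vaught. The first order properties of products of algebraic systems. *Fund. Math.* 47 (1959).
9. G. Gottlob, R. Pichler, F. Wei. Monadic Datalog over finite structures with bounded treewidth. arXiv:0809.3140.
10. E. Grädel, C. Hirsch, M. Otto. Back and forth between guarded and modal logics. *ACM Trans. Comput. Log.* 3 (2002).
11. S. Guzmán-Pro, J. Rydval. The polynomial hierarchy and ω-categorical CSPs. arXiv:2604.24539.
12. W. Hodges. *Model Theory*. Cambridge University Press, 1993.
13. J. Hubička, J. Nešetřil. Universal structures with forbidden homomorphisms. arXiv:0907.4079.
14. Ph. G. Kolaitis, M. Y. Vardi. On the expressive power of Datalog: tools and a case study. *J. Comput. Syst. Sci.* 51 (1995).
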